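# Quasimodes for systems that are not of principal type, and the necessity of condition (Ψ) in every multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dencker proved that a semiclassical system has quasimodes where an eigenvalue of constant multiplicity satisfies Hörmander's bracket condition, provided that the system is of principal type. We remove this proviso, in both the smooth and the analytic category. Our hypotheses concern only the determinant of the principal symbol. In the smooth category we also allow sign changes of infinite order. As a consequence, condition (Ψ) is necessary for the local solvability of every square system with characteristics of constant multiplicity, whatever its Jordan structure and lower order terms.

## 1. Introduction

Write $w=(x,\xi)\in\mathbb R^{2n}$ and $\{f,g\}=H_fg=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$. Let $\mathrm{Op}$ be the semiclassical Weyl quantization and $\|\cdot\|$ the $L^2$ norm.

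A *system* is an operator $P=\mathrm{Op}(p)$ with
$$p=p_0+O(h^\kappa)\quad\text{in }C_b^\infty(\mathbb R^{2n};\mathbb C^{N\times N})$$
for some $0<\kappa\le1$. It is *analytic* if $p_0$ and $h^{-\kappa}(p-p_0)$ are holomorphic and uniformly bounded in a fixed tube around $\mathbb R^{2n}$.

A *quasimode* of $P$ is a family $u_h$ with $\|u_h\|=1$ and $\|Pu_h\|=O(h^\infty)$. It is *concentrated* on a compact set if $\|\mathrm{Op}(\chi)u_h\|=O(h^\infty)$ for every $\chi\in C_b^\infty$ vanishing near that set.

### Previous results

For scalar operators, the condition $\{\operatorname{Re}p_0,\operatorname{Im}p_0\}<0$ at a zero of $p_0$ gives a quasimode [DSZ]. Moyer and Hörmander proved that condition (Ψ) is necessary for the solvability of scalar operators of principal type [H, §26.4]. Pravda-Starov [PS] gave the semiclassical version.

For systems, let $\Lambda_\pm$ be the set of values $\lambda(w_0)$, where $\lambda(w)$ is a smooth eigenvalue of $p_0(w)$ of constant algebraic multiplicity near $w_0$ and
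$$\pm\{\operatorname{Re}\lambda,\operatorname{Im}\lambda\}(w_0)>0 .$$
Dencker [D1, Theorem 3.10] constructs a quasimode of $P-z$ for $z=\lambda(w_0)\in\Lambda_-$, assuming that $p_0-z'$ is of principal type near $w_0$ for all $z'$ near $z$. He deduces resolvent blow-up from this. The assumption says that $\lambda$ has no nontrivial Jordan blocks, and it allows a reduction to a scalar principal symbol. The results on (Ψ) for systems in [D1, Remark 3.13], [D2] and [DW] also exclude Jordan blocks.

Beyond principal type, Cardoso and Treves [CT] proved nonsolvability for scalar operators with *double* characteristics and a sign change of *finite order*, with arbitrary lower order terms. The extensions to higher multiplicity known to me [G, C, CZ] are also scalar and of finite order, and they restrict the multiplicity, the lower order terms or the regularity. For homogeneous analytic operators, arbitrary multiplicity under a nondegenerate bracket condition belongs to the structure theory of [SKK]. The works [D4, B] treat a different mechanism, in which the subprincipal symbol produces the quasimode.

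### New results

**Theorem A.** *Let $P$ be a system. Suppose that $\det p_0=\nu q^m$ in an open set $U$, where $m\ge1$, $\nu,q\in C^\infty(U)$, and $\nu$ has no zeros. Suppose that $\gamma:[t_-,t_+]\to U$ is an integral curve of $H_{\operatorname{Re}q}$ on which $\operatorname{Re}q=0$, and that*
$$\operatorname{Im}q(\gamma(t_-))>0>\operatorname{Im}q(\gamma(t_+)).$$
*Then $P$ has a quasimode concentrated on a compact subset of $U$.*

The next theorem needs only a finite jet of the determinant at one point, so multiplicities may vary.

**Theorem B.** *Let $P$ be a system. Suppose that, in some affine symplectic coordinates centred at $w_0$,*
$$\det p_0=F(x+i\xi)+O(|w|^{m+1}),\tag{1.1}$$
*where $F$ is a nonzero homogeneous complex polynomial of degree $m\geq 1$ on $\mathbb C^n$. Then $P$ has a quasimode concentrated at $w_0$.*

*If $P$ is analytic, there is $c>0$ such that, for small $h$, the quasimode can be chosen with $\|Pu_h\|\le e^{-c/h}$, and $\inf_{\|u\|=1}\|(P-z)u\|\le e^{-c/h}$ for all $|z|\le c$.*

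Condition (1.1) holds in particular if, near $w_0$,
$$\det p_0=\nu q^m,\qquad \nu(w_0)\neq 0,\qquad q(w_0)=0,\qquad\{\operatorname{Re}q,\operatorname{Im}q\}(w_0)<0.\tag{1.2}$$
Indeed, $dq(w_0)$ is then a positive multiple of $x_1+i\xi_1$ in suitable linear symplectic coordinates. For $z\in\Lambda_-$, (1.2) holds for $P-z$ with $q=\lambda-z$. For $z\in\Lambda_+$ it holds for $(P-z)^*$. This gives the following improvement of [D1, Theorem 3.10].

**Corollary C.** *For every system and every $z\in\Lambda_-$, the operator $P-z$ has a quasimode concentrated at the corresponding point $w_0$. For every $z\in\Lambda_-\cup\Lambda_+$ and every $k$,*
$$\|(P-z)^{-1}\|\ge h^{-k}\quad\text{for small }h,$$
*where the norm is $\infty$ on the spectrum. For analytic systems the quasimode error is at most $e^{-c/h}$ and the resolvent norm is at least $e^{c/h}$.*

For example, $p_0$ may be $\lambda I+\mathcal N$ with any smooth nilpotent $\mathcal N(w)$, of variable Jordan type. In the principal type case Dencker also prescribes the polarization of the quasimode; we make no such claim.

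**Corollary D.** *Let $L$ be a properly supported classical $N\times N$ pseudodifferential operator on an open set $\Omega\subset\mathbb R^n$, with principal symbol $p_0$. Suppose that $\det p_0=\nu q^m$, $\nu\ne0$, near a compact null bicharacteristic $\gamma\subset T^*\Omega\setminus0$ of $\operatorname{Re}q$ along which $\operatorname{Im}q$ changes sign from $-$ to $+$. Then, for all $f$ outside a meagre subset of $C^\infty(\Omega;\mathbb C^N)$, no $u\in\mathcal D'(\Omega;\mathbb C^N)$ satisfies $Lu=f$ near the projection of $\gamma$.*

To my knowledge this is new even for $N=1$.

The condition on $q$ is sharp. If a homogeneous $q$ of principal type satisfies (Ψ), then $q(x,D)I_m$ is locally solvable by [D3]. It is also not enough for one factor of the determinant to satisfy our hypotheses: the harmonic oscillator $\mathrm{Op}((x+i\xi)(x-i\xi))\ge h$ has no quasimode.

### Method

We replace $P$ by a Taylor polynomial and multiply by the adjugate. The resulting equation is solved by Cauchy–Kovalevskaya majorants on Hermite functions of large degree. The solution may be superpolynomially large, and the adjugate may cancel most of it. We therefore solve the truncated problem with exponential accuracy, keep one coefficient of the final function away from zero, and estimate the Taylor remainder relative to the norm of that final function.

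Section 4 adapts the geometric part of the Moyer–Hörmander argument. We use the Weyl calculus, metaplectic invariance, the Calderón–Vaillancourt theorem and Egorov's theorem as in [Z].

## 2. Tools

In $L^2(\mathbb R^d)$, $0\le d\le n$, put $\zeta=(x+i\xi)/\sqrt2$ and $a_j=\mathrm{Op}(\zeta_j)$, so that $[a_j,a_k^*]=h\delta_{jk}$. Let $\phi_0$ be the normalized Gaussian annihilated by all $a_j$. The functions $\phi_\alpha=a^{*\alpha}\phi_0/(h^{|\alpha|}\alpha!)$ are orthogonal, and
$$a_j\phi_\alpha=\phi_{\alpha-e_j},\qquad a_j^*\phi_\alpha=h(\alpha_j+1)\phi_{\alpha+e_j},\qquad\|\phi_\alpha\|^2=\frac1{h^{|\alpha|}\alpha!}.\tag{2.1}$$
Here $\phi_{\alpha-e_j}=0$ if $\alpha_j=0$.

Let $V_k$ be the space of sums $v=\sum_{|\alpha|\le k}v_\alpha\phi_\alpha$ with $v_\alpha\in\mathbb C^N$, and let $\Pi_k$ be the orthogonal projection onto it. For $d=0$, $V_k=\mathbb C^N$. If $|v_\alpha|\le\rho^k$ for all $|\alpha|=k$, the multinomial formula gives
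$$\Big\|\sum_{|\alpha|=k}v_\alpha\phi_\alpha\Big\|^2\le\frac{(n\rho^2/h)^k}{k!}\le\Big(\frac{en\rho^2}{hk}\Big)^k.\tag{2.2}$$
Also
$$\|x_jv\|,\ \|hD_{x_j}v\|\le\sqrt{2h(k+1)}\,\|v\|\qquad(v\in V_k).\tag{2.3}$$

A *word* of length $l$ in some operators is a product of $l$ of them. For a linear form $\ell$,
$$\mathrm{Op}(\ell r)=\tfrac12\big(\mathrm{Op}(\ell)\mathrm{Op}(r)+\mathrm{Op}(r)\mathrm{Op}(\ell)\big),\qquad[\mathrm{Op}(\ell),\mathrm{Op}(r)]=-ih\,\mathrm{Op}(\{\ell,r\}).\tag{2.4}$$
In particular, the quantization of a monomial of degree $l$ is an average of words of length $l$.

**Lemma 1.** *Let $X$ be a list of some of the coordinates $x_j,\xi_j$, and let $T_Mp$ be the Taylor polynomial of $p$ of degree $M$ in $X$ at $X=0$. Let $\varepsilon\ge h(M+1)$. Suppose that $u\in\mathcal S$ satisfies $\|Wu\|\le\varepsilon^l\|u\|$ for every word $W$ of length $l\le M+1$ in the $\mathrm{Op}(X_j)$. Then*
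$$\|\mathrm{Op}(p-T_Mp)u\|\le C_M\varepsilon^{M+1}\|u\|.$$
*For analytic systems one can take $C_M=C^{M+1}$.*

*Proof.* Taylor's formula gives $p-T_Mp=\sum_{|\alpha|=M+1}X^\alpha r_\alpha$, where $r_\alpha$ is an average of dilates of $\partial_X^\alpha p/\alpha!$ and is bounded in $C_b^\infty$.

Apply the first identity in (2.4) $M+1$ times. Then use the second to move every $\mathrm{Op}(X_j)$ to the right. This writes $\mathrm{Op}(X^\alpha r_\alpha)$ as an average of sums of at most $2^{M+1}$ terms
$$(\pm ih)^k\,\mathrm{Op}(\partial^\beta r_\alpha)W,\qquad|\beta|=k,\quad W\text{ of length }M+1-k.$$
The Calderón–Vaillancourt theorem gives the estimate. In the analytic case, Cauchy's inequalities give $\|\mathrm{Op}(\partial^\beta r_\alpha)\|\le C^{M+1}k!$, and $h^kk!\le\varepsilon^k$. ∎

**Lemma 2.** *Let $p(\tau)$ and $b(\tau)=\sum b_j\tau^j$ be formal matrix power series with $pb=\tau^mI+O(\tau^{m+1})$ and $p(0)$ singular. Then there are $j<m$ and a unit vector $\mathbf c$ with $b_j\mathbf c\ne0$.*

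*Proof.* Otherwise $p(0)b_m=I$. ∎

## 3. Proof of Theorem B

We use metaplectic invariance, including a unitary change of $\zeta$, and multiply $P$ by a constant. We may then assume that $w_0=0$ and
$$\det p_0=F(\zeta)+O(|w|^{m+1}),\qquad F(\zeta)=\zeta_1^m+\sum_{|\beta|=m,\ \beta_1<m}F_\beta\zeta^\beta.$$
Let $\sum b_{\alpha\beta}\bar\zeta^\alpha\zeta^\beta$ be the Taylor series of the adjugate of $p_0$, and put
$$B=\sum_{|\alpha|+|\beta|\le m}b_{\alpha\beta}\,a^{*\alpha}a^\beta .$$
Set all formal variables except $\zeta_1$ equal to zero. Lemma 2 then gives $j<m$ and a unit vector $\mathbf c$ with $b_{0,je_1}\mathbf c\ne0$.

**Parameters.** Take integers $m\le D_0\le D$ and $m\le M\le D-2m$. Put
$$\sigma_k^2=\frac{h\max(k,D_0)}{ne^7},\qquad s_0=\sigma_1,\qquad s=\sigma_D .$$
We assume that $s$ is small and that $z\in\mathbb C$ satisfies
$$h^\kappa+|z|\le s\,s_0^m.\tag{3.1}$$
For $0<\delta<1$ define the norm
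$$|v|_*=\max_\alpha|v_\alpha|/\pi_\alpha,\qquad\pi_\alpha=\sigma_1\cdots\sigma_{|\alpha|}\,\delta^{|\alpha|-\alpha_1}.$$
By (2.2),
$$\|(1-\Pi_k)v\|\le e^{-3k}|v|_*\qquad(k\ge D_0).\tag{3.2}$$

**A contraction.** Let $P_M=\mathrm{Op}(T_Mp)-z$, with the Taylor polynomial taken in all variables. Expand $P_MB$ in words in $a,a^*$, and reorder the words of length at most $m$. This gives
$$P_MB=a_1^m+E,\qquad E=(F(a)-a_1^m)+E_1+E_2 .$$
Here $E_1$ consists of words of length at most $m$ with coefficients $O(h^\kappa+|z|)$. The operator $E_2$ consists of words of lengths $m<l\le M+m$. The norms of the coefficients of the words of length $l$ have sum at most $C_l$, and $C_l=C^l$ in the analytic case.

Define $S\phi_\alpha=\phi_{\alpha+e_1}$, so that $a_1S=1$. In the basis $\pi_\alpha\phi_\alpha$ all our operators are weighted shifts, and (2.1) gives three facts.

* For a word $W$ of length $l\geq 1$, $\;|(Wv)_\beta|/\pi_\beta\le(C_\delta\sigma_{|\beta|+l})^l|v|_*$.
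* On degree $k$, the weight of $S^m$ is $(\sigma_{k+1}\cdots\sigma_{k+m})^{-1}\le\sigma_{k+1}^{-m}$.
* For $|\beta|=m$, the norm of $S^ma^\beta$ is at most $\delta^{m-\beta_1}$.

For $k\le D$ and $1\le l\le D$ we have $\sigma_{k+l}\le\min(2s,\sqrt l\,\sigma_{k+1})$. Together with (3.1), this bounds the norm of $S^m\Pi_DE$ by
$$C\delta+C'_\delta s+\sum_{m<l\le M+m}C_l\,C_\delta^l\,l^{m/2}(2s)^{l-m}.$$
This is at most $1/2$ if we first fix $\delta$ small and then take $s$ small. In the analytic case the required smallness does not depend on $M$.

Put $v^0=\mathbf c\,\phi_{je_1}$, so that $a_1^mv^0=0$ and $|v^0|_*=s_0^{-j}$. There is a unique $v\in V_{D+m}$ with
$$v=v^0-S^m\Pi_DEv,$$
and it satisfies $|v-v^0|_*\le s_0^{-j}$. Let $u=Bv\in V_{2D}$. Then $P_Mu=(1-\Pi_D)Ev$. The word estimate gives $|u|_*+|Ev|_*\le C|v|_*\le Ch^{-m}$. Hence, by (3.2),
$$\|P_Mu\|\le Ch^{-m}e^{-3D},\qquad\|(1-\Pi_{D_0})u\|\le Ch^{-m}e^{-3D_0}.\tag{3.3}$$

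**The lower bound.** All nonzero coefficients of $v-v^0$ have $\alpha_1\ge m$. The only possible one of degree at most $m$ has index $me_1$, and its size is at most $s_0^{m-j}\le s_0$. Thus the coefficient of $\phi_0$ in $u$ is
$$\sum_{|\beta|\le m}b_{0\beta}v_\beta=b_{0,je_1}\mathbf c+O(s_0),$$
and $\|u\|\ge c>0$. By (2.3), Lemma 1 applies on $V_{2D}$ with $\varepsilon=Cs$. We obtain
$$\|(P-z)u\|\le\big(Ch^{-m}e^{-3D}+C_M(Cs)^{M+1}\big)\|u\|.\tag{3.4}$$

**The smooth case.** Take $z=0$ and $D=D_0=\lceil h^{-1+\kappa/(m+1)}\rceil$. Then $s=s_0\asymp h^{\kappa/(2m+2)}$, so (3.1) holds for small $h$. Let $u_h$ minimize $\|Pu\|$ on the unit sphere of $V_{2D}$. Since (3.4) holds for every fixed $M$, this is a quasimode. It is concentrated at $0$, by Lemma 1 applied to symbols vanishing near $0$.

**The analytic case.** Keep this $D_0$, and take $D=\lceil\eta/h\rceil$ and $M=D-2m$ with a small fixed $\eta>0$. Then (3.4) is exponentially small. By (3.3), $u\in V_{D_0}$ up to $O(h^\infty)$, so $u/\|u\|$ is concentrated at $0$.

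Finally, take $D_0=D=\lceil\eta/h\rceil$ instead. Then (3.1) holds for all $z$ in a fixed disc, which proves the last assertion. ∎

## 4. Geometric reduction for Theorem A

We write phase space points as $(t,\tau,y)$, where $y\in\mathbb R^{2n-2}$ has complex coordinate $\zeta\in\mathbb C^{n-1}$. For a matrix $A$, let $|A|_1=\sum|A_{jk}|$.

**Proposition 3.** *Under the hypotheses of Theorem A, either Theorem B applies at a point of $U$, or the following holds. There are a compact interval $I$ and a symplectic embedding $\Phi$ of a neighbourhood of $I\times\{0\}$ into $U$ such that $\det p_0\circ\Phi=\nu q^m$, with new functions $\nu\ne0$ and $q=\tau+R(t,y)$, where*
$$R=-ig'(t)+A_1(t)\cdot\zeta+\bar\zeta\cdot A_2(t)\zeta+\zeta\cdot A_3(t)\zeta+O(|y|^3).\tag{4.1}$$
*Moreover:*

1. *$g$ is real, nonnegative on $I$, positive at the endpoints of $I$, and zero at some $t_0\in I$;*
2. *$|I|\sup_I|A_2|_1\le1/4$;*
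3. *$\{\operatorname{Re}q,\operatorname{Im}q\}\ge0$ where $q=0$.*

*Proof.* **A minimal interval.** The curve $\gamma$ is not constant. Removing full periods if necessary, we may assume that it is injective. Darboux's theorem and the flow of $H_{\operatorname{Re}q}$ give symplectic coordinates near $\gamma$ in which $\operatorname{Re}q=\tau$ and $\gamma(t)=(t,0,0)$. Put $f(t,y)=\operatorname{Im}q(t,0,y)$.

Let $\ell_0$ be the infimum of $s'-s$ over all $t_-\le s<s'\le t_+$ and all $y$ in a small open ball about $0$ such that $f(s,y)>0>f(s',y)$. Take a convergent minimizing sequence $(s_k,s_k',y_k)\to(s_*,s_*',y_*)$, and put $\Gamma=[s_*,s_*']\times\{y_*\}$.

If $\ell_0=0$, then $f$ vanishes at the point $\Gamma$. Suppose that $\ell_0>0$ and $s_*<t<s_*'$. For large $k$, $f$ vanishes near $(t,y_k)$, since a nonzero value would give a sign change on an interval shorter than $\ell_0$. So in this case $f$ vanishes to infinite order on $\Gamma$.

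**Division.** On $\Gamma$, with $\tau=0$, we have $q=0$ and $\operatorname{Re}\partial_\tau q=1$. By the Malgrange division theorem [H, §7.5], locally
$$\tau=\nu_1q-R_0(t,y)$$
with smooth $\nu_1$ and $R_0$. A partition of unity in $t$ gives such an identity near all of $\Gamma$.

On $\Gamma$ we have $\nu_1=1/\partial_\tau q$. Setting $\tau=0$ gives $R_0=icf$, where $c=\nu_1|_{\tau=0}$ has positive real part near $\Gamma$. Replace $q$ by $\nu_1q=\tau+icf$. Its zeros are given by $\tau=f=0$, and there
$$\{\operatorname{Re}q,\operatorname{Im}q\}=(\operatorname{Re}c)\,\partial_tf.$$
If this is negative at some zero, then (1.2) holds and we are done. So we may assume that, near $\Gamma$,
$$f=0\ \Longrightarrow\ \partial_tf\ge0.\tag{4.2}$$
This gives property 3, which is symplectically invariant.

**A moving frame.** Let $\mathcal G$ be the affine symplectic group of $\mathbb R^{2n-2}$, and let $G^y$ be translation by $y$. For $G\in\mathcal G$ with $(t,G(0))$ near $\Gamma$, let $\sum R_{\alpha\beta}\bar\zeta^\alpha\zeta^\beta$ be the Taylor series of $y\mapsto R_0(t,G(y))$. Define the real polynomial
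$$\mathcal K_{t,G}(y)=\operatorname{Re}R_{00}+2\operatorname{Re}\sum_{1\le|\alpha|\le2}R_{\alpha0}\bar\zeta^\alpha .$$
Consider the ordinary differential equation on $\mathcal G$
$$\partial_tG_t(y)=dG_t\,H_{\mathcal K_{t,G_t}}(y).\tag{4.3}$$

For any solution, the map
$$(t,\tau,y)\mapsto\big(t,\ \tau-\mathcal K_{t,G_t}(y),\ G_t(y)\big)$$
is symplectic. Indeed, (4.3) says that the new $y$ is constant along the Hamilton flow of the new $\tau$, and the other Poisson relations are immediate. This map puts $q$ in the form (4.1), with
$$g'(t)=-\big((\operatorname{Re}c)f\big)(t,G_t(0)),\qquad A_2=(R_{e_je_k})_{j,k}.$$

Choose an open interval $I'\supset[s_*,s_*']$ and a small compact neighbourhood $\mathcal C\subset\mathcal G$ of $G^{y_*}$ such that $|I'|\,|A_2|_1\le1/4$ on $I'\times\mathcal C$. If $\ell_0=0$, take $I'$ short. If $\ell_0>0$, use that $R_0$ is flat on $\Gamma$.

After shrinking $I'$, there is an open ball $O'\ni y_*$ such that each solution with $G_s=G^y$, where $(s,y)\in O:=I'\times O'$, exists on $I'$ and stays in $\mathcal C$. For $\ell_0=0$ this is short-time existence. For $\ell_0>0$ it follows from continuous dependence, because $G^{y_*}$ is a stationary solution on $[s_*,s_*']$.

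**Some solution sees the sign change.** Consider all forward solutions that start from $(s,G^y)$ with $(s,y)\in O$ and $f(s,y)>0$. We claim that $f(t,G_t(0))$ becomes negative along one of them.

Suppose not. Let $\mathcal Z$ be the closure of their union in $I'\times\mathcal C$. It is forward invariant under (4.3). Its image $Z$ under $(t,G)\mapsto(t,G(0))$ is closed in $I'\times\mathbb R^{2n-2}$. We have $f\ge0$ on $Z$, and $Z\supset O\cap\{f>0\}$. At every $(t,y)\in Z\cap O$,
$$\operatorname{dist}\big((t+r,y),Z\big)=o(r)\qquad(r\downarrow0).\tag{4.4}$$
There are three cases to check.

* If $f(t,y)>0$, this is clear.
* If $f=0$ and $\nabla_yf\ne0$, then (4.2) gives $f(t+r,y+\eta r\nabla_yf)>0$ for every $\eta>0$ and all sufficiently small $r>0$.
* If $f=0$ and $\nabla_yf=0$, then $\nabla_yR_0=0$. The solution through a point of $\mathcal Z$ over $(t,y)$ therefore has $\partial_tG_t(0)=0$ there, and its forward projection lies in $Z$.

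The Nagumo–Brezis theorem [Br] says that a relatively closed set satisfying the tangency condition (4.4) is invariant under the forward flow of $\partial_t$ in $O$. But for large $k$ we have $(s_k,y_k)\in Z$ and $(s_k',y_k)\notin Z$. This contradiction proves the claim.

Take a solution with $f(s,G_s(0))>0>f(s',G_{s'}(0))$ and $s<s'$, and let $I=[s,s']$. Then $g'(s)<0<g'(s')$. Normalizing $\min_Ig=0$ gives property 1. ∎

We may pass to these coordinates at the operator level. On a convex neighbourhood of the segment, with the origin placed on the segment, the maps $r^{-1}(\Phi(rw)-\Phi(0))$ join a translate of $\Phi$ to a linear symplectic map. Hence $\Phi$ is isotopic to the identity through symplectic embeddings.

The images are simply connected, so the isotopy is generated by a time-dependent Hamiltonian. Cut it off outside a neighbourhood of the trace of the segment, and conjugate $P$ by the associated unitary propagator. By Egorov's theorem, the result is a system with principal symbol $p_0\circ\Phi$ near the segment, and concentration is transported by $\Phi$.

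It remains to treat a system in the form given by Proposition 3.

## 5. Proof of Theorem A

We use the Hermite spaces $V_k$ in the $n-1$ transversal variables. Fix $M\ge3m$. Constants may depend on $M$, and $h$ is small. Put
$$\mu=h^{\kappa/(2m)},\qquad D=\Big\lfloor\frac{\mu}{10h}\Big\rfloor,\qquad\rho=\mu^{3/5},\qquad\omega=\mu^{2/5}.$$
Then $h\le\mu^2$ and $e^{-D}=O(h^\infty)$.

Let $J$ be the component of $\{t\in I:g(t)\le\mu\}$ containing $t_0$. It lies in a fixed compact subset of the interior of $I$, and $g=\mu$ at its endpoints. Since $g\ge0$, we have $|g'|\le C\sqrt g\le C\sqrt\mu$ on $J$. Consequently $|J|\ge c\sqrt\mu$, and $g\ge\mu/2$ at points of $J$ within $c\sqrt\mu$ of its endpoints. Put
$$\sigma=hD/|J|,\qquad\text{so that}\quad c\mu\le\sigma\le C\sqrt\mu .$$

### Step 1. The linear term is small

We claim that
$$\max_J|A_1|\le C\mu^{9/20}/|J|.\tag{5.1}$$

Let $\ell=|J|\mu^{1/20}$. For a fixed smooth function $\psi$,
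$$\max_J|\psi^{(k)}|\le C\ell^{-k}\big(\max_J|\psi|+\mu\big),\qquad k=1,2.\tag{5.2}$$
To see this, approximate $\psi$ on a subinterval of length $\ell$ by its Taylor polynomial of degree $19$. The error is $O(\ell^{20})=O(\mu)$, and all norms on such polynomials are equivalent after rescaling.

Let $A=\max_J|A_1|$ be attained at $t$. Since (5.1) says that $A\le C\sqrt\mu/\ell$, we may assume $A\ge\sqrt\mu/\ell$. By (5.2),
$$|g'(t)|\le C\mu/\ell=o(A^2),\qquad|g''(t)|\le C\mu/\ell^2,\qquad|A_1'(t)|\le CA/\ell .$$

The real linear form $\operatorname{Im}(A_1(t)\cdot\zeta)$ has norm $A/\sqrt2$. By the intermediate value theorem, $\operatorname{Im}R(t,\cdot)$ has a zero $y$ with
$$|y|\le2|g'(t)|/A\le C\mu/(\ell A)\le C\sqrt\mu .$$
At $(t,-\operatorname{Re}R(t,y),y)$ we have $q=0$. Property 3 gives
$$0\le\{\operatorname{Re}q,\operatorname{Im}q\}=-g''-\tfrac12A^2+O\big((|A_1'|+A)|y|+|y|^2\big)\le-\tfrac12A^2+C\mu/\ell^2 .$$
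This proves (5.1).

### Step 2. Truncated operators

Let $b=\nu^{-1}\operatorname{adj}p_0$, so that $p_0b$ is $q^m$ times the identity. Let $T_M$ denote the Taylor polynomial in $(\tau,y)$.

In the coefficients of $T_Mp$, $T_Mb$ and $T_Mq$, replace $t$ by a $C_b^\infty$ function that equals $t$ near $I$ and takes values in a small neighbourhood of $I$. The coefficients are then defined on $\mathbb R$. The identity $p_0b=q^m$ holds through degree $M$ for all $t\in\mathbb R$.

Quantize these three polynomials and write each as a finite sum of terms
$$c(t;h)\,a^{*\alpha}a^\beta(hD_t)^k.\tag{5.3}$$
Replace every coefficient $c$ by $\theta(\mu^{1/10}D_t)c$, where $\theta\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. This preserves constants and changes $c$ by $O(h^\infty)$ in $C_b^\infty$. Call the resulting operators $P_M$, $B$ and $Q$, and define $E$ by
$$P_MB=Q^m+E.$$

Every commutator contributes a factor $h$. Thus $E$ is a finite sum of terms (5.3) with $k\le2M$ and bounded coefficients, and
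$$\|c\|_{L^\infty(\mathbb R)}=O(h^\kappa)\quad\text{when }|\alpha|+|\beta|+k\le M.\tag{5.4}$$
The coefficients of all four operators have Fourier support in $[-C\mu^{-1/10},C\mu^{-1/10}]$.

### Step 3. Majorant norms

On $V_{2D}$ put $|v|_*=\max_\alpha\rho^{-|\alpha|}|v_\alpha|$. By (2.1), on $V_{2D-1}$ the operators $a_j$ and $a_j^*$ have norms at most $\rho$ and $2hD/\rho\le\omega$, respectively. On $V_D$ the operator $a_j^*a_k$ has norm at most $hD$.

Since $\rho^2/h=o(D)$, (2.2) gives
$$\|v\|\le e^D|v|_*,\qquad\text{and}\qquad\|v\|\le e^{-3D}|v|_*\ \text{ if }\Pi_{\lfloor D/2\rfloor}v=0.\tag{5.5}$$

For smooth $v:J\to V_{2D}$ define
$$|v|_K=\max_{0\le k\le K}\ \max_{t\in J}\ \frac{|(hD_t)^kv(t)|_*}{\omega^k\,\mathcal W(t)},\qquad\mathcal W(t)=e^{(\sigma|t-t_0|-g(t))/h}.$$
Note that $\mathcal W(t_0)=1$, that $\mathcal W\le e^D$ on $J$, and that $\mathcal W\le e^{-4D}$ where $g\ge\mu/2$.

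All estimates below are uniform for $K\le(2M+3)D$. Clearly $|hD_tv|_K\le\omega|v|_{K+1}$.

For any of our coefficients $c$, Bernstein's inequality gives $\|c^{(k)}\|_\infty\le(C\mu^{-1/10})^k\|c\|_\infty$. Moreover,
$$(1+Ch\mu^{-1/10}/\omega)^K-1=O(\sqrt\mu).$$
Leibniz' rule therefore yields
$$|cv|_K\le\big(\max_J|c|+C\sqrt\mu\,\|c\|_\infty\big)|v|_K.\tag{5.6}$$
Now $h^\kappa=\mu^{2m}$ and $\omega^{M+1}\le\mu^{6m/5}$. So (5.4) implies, for $V_D$-valued $v$,
$$|Ev|_K\le C\mu^{6m/5}|v|_{K+2M}.\tag{5.7}$$

### Step 4. The Cauchy problem

Let $Q_D=\Pi_DQ$, acting on $V_D$-valued functions. This is a finite system of first order ordinary differential operators. We claim that
$$|v|_K\le C\big(|v(t_0)|_*+\sigma^{-1}|Q_Dv|_K\big).\tag{5.8}$$

On $J$ write $Q_D=hD_t-ig'(t)+Y(t)$. By (4.1), property 2 and (5.1), the norm of $Y(t)$ on $(V_D,|\cdot|_*)$ is at most
$$hD\,|A_2|_1+C\big(\rho|A_1|+\rho^2+\omega^3+h\big)\le\tfrac14\sigma+C\mu^{1/20}\sigma\le\tfrac12\sigma .$$
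Hence $\tilde v=e^{g/h}v$ satisfies
$$h|\tilde v'|_*\le\tfrac12\sigma|\tilde v|_*+e^{\sigma|t-t_0|/h}|Q_Dv|_0 .$$
Gronwall's inequality gives $|v|_0\le|v(t_0)|_*+2\sigma^{-1}|Q_Dv|_0$.

For the derivatives, consider the terms (5.3) of $Q-hD_t$. None contains $hD_t$. Each has a coefficient that is $O(\sqrt\mu)$ on $J$, or contains a factor $a_j$, or contains three factors $a_j^*$. By (5.6), $|(Q_D-hD_t)v|_K\le C\sqrt\mu\,|v|_K$. Thus, for $K\geq 1$,
$$|v|_K\le|v|_0+\omega^{-1}|hD_tv|_{K-1}\le|v|_0+\omega^{-1}|Q_Dv|_K+C\mu^{1/10}|v|_K .$$
Absorbing the last term and using $\sigma\le\omega$ proves (5.8).

Let $S$ be the right inverse of $Q_D$ with zero initial value at $t_0$. By (5.7), (5.8) and $\sigma\ge c\mu$,
$$|S^m\Pi_DEv|_K\le C\mu^{m/5}|v|_{K+2M}\le e^{-4}|v|_{K+2M}.\tag{5.9}$$

Since $g'(t_0)=0$, we have $q(t_0,\tau,0)=\tau$. Apply Lemma 2 to the Taylor series $\sum b_k\tau^k$ of $b(t_0,\tau,0)$. It gives $j<m$ and a unit vector $\mathbf c$ with $b_j\mathbf c\ne0$.

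Let $\varphi$ solve $Q_D\varphi=0$ with $\varphi(t_0)=\mathbf c\,\phi_0$. Set
$$v^0=S^j\varphi,\qquad v=\sum_{k=0}^D(-S^m\Pi_DE)^kv^0 .$$
Then $Q_D^mv^0=0$, and therefore
$$(Q_D^m+\Pi_DE)v=\Pi_DE(-S^m\Pi_DE)^Dv^0.$$
From (5.7)–(5.9) we obtain
$$|v|_{2D}\le C\mu^{-j},\qquad|Q_D^mv|_{2D}\le C\mu^{6m/5-j}=o(1),\qquad|(Q_D^m+\Pi_DE)v|_0\le e^{-4D}.\tag{5.10}$$
By construction,
$$Q_D^kv(t_0)=\delta_{kj}\,\mathbf c\,\phi_0\qquad(0\le k<m).\tag{5.11}$$

### Step 5. The adjugate does not annihilate the solution

Since $Q$ is monic of first order in $hD_t$, division gives $B=\sum_{k=0}^MB_kQ^k$. Each $B_k$ is a sum of terms $c(t;h)a^{*\alpha}a^\beta$ of bounded degree with bounded coefficients. Since $q(t_0,\tau,0)=\tau$, the constant term of $B_j(t_0)$ is $b_j+O(h)$.

The operator $Q$ changes Hermite degrees by at most $M$. By induction,
$$\Pi_{D-kM}(Q^kv-Q_D^kv)=0\qquad(k\le M).\tag{5.12}$$
So we may replace $Q$ by $Q_D$ when computing the coefficient $(Bv)_0$ of $\phi_0$. At $t_0$, the terms with $k\ge m$ are $o(1)$ by (5.10), and the others are given by (5.11). Hence
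$$(Bv)_0(t_0)=b_j\mathbf c+o(1).\tag{5.13}$$

Take an Ehrenpreis cutoff $\chi\in C_c^\infty(\operatorname{int}J)$ [H, §1.4]. It equals $1$ except within $c\sqrt\mu$ of the endpoints of $J$, and $|\chi^{(k)}|\le(CD/\sqrt\mu)^k$ for $k\le D$. In particular, $|(hD_t)^k\chi|\le\omega^k$ for $k\le D$, and $g\ge\mu/2$ at the points of $J$ where $\chi\neq 1$. Define
$$u=\chi Bv .$$

For $|t-t_0|\le h$ we have $\chi=1$, and $|\partial_t(Bv)_0|\le h^{-C}$ by (5.10). So (5.13) bounds $|(Bv)_0|$ from below on an interval of polynomial length. This gives
$$\|u\|\ge h^{C}.\tag{5.14}$$

Next,
$$P_Mu=\chi\,(Q_D^m+\Pi_DE)v+\chi\,\big(Q^m-Q_D^m+(1-\Pi_D)E\big)v+[P_M,\chi]Bv .$$
Each of the three terms has $L^2$ norm at most $h^{-C}e^{-2D}$:

* For the first, use (5.10), $\mathcal W\le e^D$ and the first bound in (5.5).
* The second has no components of degree at most $D/2$, by (5.12). Use the second bound in (5.5).
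* The third is supported where $\mathcal W\le e^{-4D}$.

With (5.14) this gives
$$\|P_Mu\|=O(h^\infty)\|u\|.\tag{5.15}$$

### Step 6. Return to the original operator

By Leibniz' rule, (5.5), (5.10) and (5.14),
$$\|(hD_t)^Du\|\le h^{-C}e^{2D}(2\omega)^D\le\varepsilon^D\|u\|,\qquad\varepsilon:=2e^3\omega .$$
Plancherel's theorem and Hölder's inequality give, for $k\le D$,
$$\|(hD_t)^ku\|\le\|u\|^{1-k/D}\|(hD_t)^Du\|^{k/D}\le\varepsilon^k\|u\| .$$
The function $u$ takes values in $V_{D+M}$, and $hD_t$ commutes with the transversal operators. By (2.3),
$$\|Wu\|\le\varepsilon^l\|u\|\tag{5.16}$$
for every word $W$ of length $l\le D/2$ in $hD_t$ and the $\mathrm{Op}(y_i)$.

On $J$, the coefficients of $\mathrm{Op}(T_Mp)-P_M$ are $O(h^\infty)$. Combining (5.15), (5.16) and Lemma 1 with $X=(\tau,y)$, we get
$$\|Pu\|\le C_M\omega^{M+1}\|u\|\le\omega^M\|u\|\qquad(0<h\le h_M).$$

We may assume $h_M\downarrow0$. For $h_{M+1}<h\le h_M$, let $u_h$ be the normalized function constructed with that $M$. Since $\omega$ is a fixed positive power of $h$, this is a quasimode.

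It is supported in $\{t\in I\}$ and satisfies (5.16), in which $\varepsilon$ and $D$ do not depend on $M$. If a symbol vanishes near $I\times\{0\}$, the quantizations of all its Taylor polynomials in $(\tau,y)$ annihilate $u_h$. Lemma 1 then shows that $u_h$ is concentrated on $I\times\{0\}$. This proves Theorem A. ∎

## 6. Proof of Corollary D

The projection of $\gamma$ has a countable basis of neighbourhoods, so it suffices to treat one of them, say $\Omega'$. Choose $\psi\in C_c^\infty(\Omega')$ and $\theta\in C_c^\infty(\mathbb R^n\setminus0)$ with $\psi(x)\theta(\xi)=1$ near $\gamma$.

If $L$ has order $r$, then $h^rL^*\psi\,\theta(hD)$ is a system with principal symbol $p_0^*\psi\theta$. Near $\gamma$ the determinant of this symbol is $\bar\nu\bar q^m$, and $\operatorname{Im}\bar q$ changes sign from $+$ to $-$. Theorem A gives a quasimode $u_h$ concentrated in the interior of $\{\psi\theta=1\}$.

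Put $v_h=\psi\,\theta(hD)u_h$. Then $\|v_h\|\to1$ and $\|L^*v_h\|=O(h^\infty)$. Every Sobolev norm of $v_h$, and hence of $L^*v_h$, is polynomially bounded in $1/h$. By interpolation, $L^*v_h=O(h^\infty)$ in every $C^k$ norm. Its support lies in a fixed compact set.

If $Lu=f$ in $\Omega'$, then $f$ belongs to one of the closed, convex, symmetric sets
$$\mathcal F_k=\big\{f:\ |\langle f,v\rangle|\le k\|L^*v\|_{C^k}\ \text{for all smooth }v\text{ supported in }\operatorname{supp}\psi\big\}.$$
If some $\mathcal F_k$ had an interior point, it would be a neighbourhood of $0$. Then
$$|\langle f,v\rangle|\le C\|f\|_{C^s}\|L^*v\|_{C^k}$$
would hold for some $s$, all compactly supported $f$, and all such $v$. Taking $f=v=v_h$ gives a contradiction. Hence $\bigcup_k\mathcal F_k$ is meagre. ∎
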